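# Kalb-Ramond Torsion and the Baryon Asymmetry: an Optimal Bound and a Self-Consistent Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract** A Kalb-Ramond torsion background acts on fermions as the CPT-violating coefficient $b_0$ of the Standard Model Extension (SME), and it has been proposed as the origin of the baryon asymmetry. Existing estimates leave out its effect on the expansion. I include this effect in the tree-level kinetic theory of heavy-neutrino decays and inverse decays. Among all flat cosmologies in which pressure does not exceed energy density, a free Kalb-Ramond field gives the largest asymmetry. However strong the background, the asymmetry is bounded by the squared neutrino Yukawa coupling times a logarithm, with an asymptotically exact coefficient. The 100 TeV benchmark of the literature then falls short by a factor of more than 500. The mechanism nevertheless works in a torsion-dominated Universe, without a phase transition or CP-violating couplings. In the homogeneous theory the smallest possible neutrino mass lies between 3.4 and 13 TeV, times $(T_k/\mathrm{MeV})^{1/2}$, where $T_k$ is the temperature at which torsion domination ends. I also bound the SME coefficient that survives today.

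## 1 Theoretical motivation: torsion and its gravitational back-reaction

The Kalb-Ramond (KR) tensor of string theory enters the Dirac equation as a totally antisymmetric torsion. In four dimensions it is dual to a pseudoscalar $b$. A homogeneous $b(t)$ supplies the time component $B_0=\dot b$ of the axial SME coefficient [1]. Such a background distinguishes matter from antimatter even in thermal equilibrium.

*Earlier estimates of the background:* Ellis, Mavromatos and Sarkar [2] estimated a lepton asymmetry $\Delta L\sim B_0/T_d$ at a decoupling temperature $T_d$. Their values, adopted in the review [3], are $B_0\sim0.1$ GeV and $T_d\sim10^9$ GeV, followed by a phase transition that removes the background.

Later work [4,5,6] computed the asymmetry from tree-level decays of a Majorana neutrino of mass $M\sim100$ TeV and Yukawa coupling $y\sim10^{-5}$. In the latest of these, $B_0\propto T^3$ and $B_0\simeq0.4$–$0.7$ keV at $T=M$ [6]. The stringy running-vacuum cosmology [7] relies on this mechanism.

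These Boltzmann analyses assume radiation domination. At 100 TeV that means $H=14$ eV, and the KR energy density of [6] is then about 300 times that of the radiation, or more. The background and the expansion therefore have to be treated together.

*The model and the admissible cosmologies:* The relevant terms are

$$\mathcal L\ni\frac{3M_P^2}{\xi^2}\,\partial_\mu b\,\partial^\mu b-\partial_\mu b\,J^{5\mu}-\frac M2\bar NN-\big(y\,\bar\ell\tilde\phi P_RN+\text{h.c.}\big).\tag{1}$$

Here $M_P=2.435\times10^{18}$ GeV, and $J^{5\mu}$ is the gauge-invariant axial current of all fermions. As in [5,6], $\ell$ is the electron doublet and Chern-Simons couplings are omitted. Minimal coupling to torsion gives $\xi=3/2$ (eq. (16) of [6]). I keep $\xi$ general in formulae and use this value in numbers. The kinetic energy density of the field is $\rho_b=3M_P^2B_0^2/\xi^2$.

Consider a flat Universe with an adiabatic Standard Model plasma $R$ and any other matter $X$, which includes $b$. Write $H^2=H_R^2+H_X^2$, with $\rho_{R,X}=3M_P^2H_{R,X}^2$. I call a history *admissible* if

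$$\rho_b\le\rho_X,\qquad p_X\le\rho_X,\qquad\rho_X\le\rho_R\ \text{ at }\ T=T_k.\tag{2}$$

No equation of motion is imposed on $B_0(t)$. For a stiff fluid, nucleosynthesis requires $T_k\gtrsim2$ MeV [8,9]. I use the generous value $T_k=1$ MeV for exclusions and $5$ MeV in the low-mass example.

By energy conservation, $a^3H_X$ cannot decrease. With $z=M/T$, and $g_*=10.75$ at $T_k$, we therefore have above the electroweak scale

$$|B_0|\le\xi H_X\le\xi\bar H,\qquad\bar H\equiv\frac{H_1}{z^3},\qquad H_1=10.8\,\frac{M^3}{T_kM_P}.\tag{3}$$

The first inequality is the familiar one behind field-range bounds in inflation [10]. Both are saturated by the free field,

$$B_0=\pm\xi\bar H,\qquad H^2=H_R^2+\bar H^2.\tag{4}$$

This solves the KR and Friedmann equations, up to corrections of relative order $T^2/M_P^2$ from the axial charge of the plasma.

Cancelling $\rho_b$ against a negative vacuum energy, as suggested in [4,5], does not evade the first inequality. If all other matter obeys the null energy condition, then $-\dot H\ge3B_0^2/\xi^2$. A radiation-like expansion thus still requires $|B_0|\le\sqrt{2/3}\,\xi H$.

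*Related work:* The biasing of reactions by a rolling field is spontaneous baryogenesis [11]. I use its transport equations in the form given in [12]; see [13] for a recent precision study. Inverse decays in a Majoron background were treated in [14], which left the case of kinetic domination open, and the decay term was added in [15]. Asymmetry generation during kination has been studied in [9,16]. What is new here is the optimisation over expansion histories, the bounds that follow from it, and the torsion-dominated solutions.

Section 2 derives the kinetic equations, and section 3 proves the bounds. Section 4 constructs successful cosmologies and gives the present SME coefficient. Section 5 concludes.

## 2 Lepton-number transport in a torsion background

I use the standard decay and inverse-decay approximation [17], with tree-level rates and Maxwell-Boltzmann statistics in those rates. I work to first order in $\beta=B_0/T$. There is no initial asymmetry, $N$ starts in equilibrium unless stated otherwise, and leptogenesis ends before the electroweak crossover.

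Charge densities are measured in units of $T^3/6$, and $L$ denotes minus the $B-L$ density. Since $6s/T^3=281$, the observed $n_B/s=8.7\times10^{-11}$ is a baryon density of $2.44\times10^{-8}$. The sphaleron conversion factor is $28/79$ or $12/37$ when all Yukawa reactions are fast [18], and $84/179$ in regime II below. Allowing the whole range from $12/37$ to $1/2$, we need

$$|L|=L_{\rm obs},\qquad4.8\times10^{-8}<L_{\rm obs}<7.6\times10^{-8}.\tag{5}$$

The sign is fixed by that of $B_0$.

*Decay rates:* For momentum $p$ and helicity $h=\pm1$, the neutrino Hamiltonian in the chiral basis has diagonal entries $\mp(hp+B_0)$ and off-diagonal entries $M$. Hence $E^2=(hp+B_0)^2+M^2$. The right- and left-handed spinor components have squared norms $E\pm(hp+B_0)$. A lepton of momentum $k$ has energy $k-B_0$, and an antilepton has $k+B_0$.

For $N\to\ell\phi$, summing over isospin gives

$$|\mathcal M|^2=2y^2(E+B_0+hp)\,(k-h\,\mathbf k\cdot\hat{\mathbf p}).$$

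The two null final momenta add up to $\mathcal P^\mu=(E+B_0,\mathbf p)$, and the two-body phase-space integral of $k^\mu$ is $\mathcal P^\mu/16\pi$. The antilepton channel follows by reversing $B_0$ and $h$. The two rates are therefore

$$\Gamma^\pm_h=\frac{y^2}{16\pi E}\Big[(E\pm B_0)^2-p^2\Big],\qquad\Gamma_h^+-\Gamma_h^-=\frac{y^2B_0}{4\pi}.\tag{6}$$

These expressions are exact in $B_0$ while both channels are open, which holds for $4p|B_0|<M^2$. At $p=0$ they have the $B_0$ dependence found in [4].

The difference in (6) is independent of mass, momentum and helicity. The mean lepton number produced by one neutrino is thus $y^2/4\pi$ times the mean distance that $b$ travels during its life. This is the origin of the bound in section 3.

*Kinetic equations:* Let $x_i$ be the chemical potential of species $i$ divided by $T$, defined through the occupation $e^{-k/T+x_i}$. By detailed balance, lepton number is produced at the rate

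$$\sum_h\int\!\frac{d^3p}{(2\pi)^3}\sum_\pm\pm\,\Gamma_h^\pm\big(f_h-e^{-E/T\pm A}\big),\qquad A=x_\ell+x_\phi-\beta.\tag{7}$$

At zeroth order $\Gamma^+_h=\Gamma^-_h$, so only the zeroth-order distribution $f$ is needed. Put $\Gamma=y^2M/8\pi$, $P=p/T$ and $\epsilon=\sqrt{P^2+z^2}$. At fixed $P$,

$$\dot f=-\Gamma\,\frac z\epsilon\,(f-e^{-\epsilon}).\tag{8}$$

Define the excess abundance $\delta=\frac12\int P^2(f-e^{-\epsilon})\,dP$. Solving (8) gives

$$\delta(z)=\int_{z'<z}d\mu\,\exp\Big(-\int_{t'}^t\Gamma\frac z\epsilon\,dt''\Big),\qquad d\mu=\frac{P^2z'}{2\epsilon'}\,e^{-\epsilon'}\,dP\,dz'.\tag{9}$$

The measure $d\mu$ is positive and has total weight one.

The excess number density is $2T^3\delta/\pi^2$, and the equilibrium decay rate per volume is $\Gamma T^3z^2K_1(z)/\pi^2$, where $K_n$ are the modified Bessel functions. Expanding (7) with the help of (6), we obtain

$$\dot L=\frac{3y^2}{\pi^3}\Big[B_0\,\delta-\frac14Tz^3K_1(z)\,A\Big].\tag{10}$$

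*Spectator reactions:* Torsion couples to every fermion, so it also biases the Standard Model reactions. Take all fermions to be left-handed, and put $u=x-\beta q$, with $q=1$ for fermions and $q=0$ for the Higgs doublet. A fast reaction sets the sum of $u$ over the fields in its operator to zero [12].

The solutions of section 4 have $H/T\sim10^{-8}$–$10^{-7}$, as a radiation era has near $10^{10}$–$10^{11}$ GeV. Two regimes are therefore relevant:

- In regime I, both kinds of sphaleron and the $t,b,c,\tau$ Yukawa reactions are fast.
- In regime II, the $s$ and $\mu$ reactions are fast as well.

Charges violated only by slow reactions remain zero. Each generation then carries the same baryon density $\mathcal B$, and the singlet quarks with slow Yukawa reactions share one value of $u$.

In regime I, the quark conditions give $4u_{Q_{1,2,3}}=\mathcal B+(u_\phi,-u_\phi,0)$, and $4u=u_\phi-\mathcal B$ for the slow singlets. In regime II the same formulae hold with the $u_\phi$ terms removed. The quark hypercharge density is $\frac32\mathcal B+\frac92u_\phi$ in regime I and $\frac32\mathcal B+6u_\phi$ in regime II.

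The lepton densities are $L_\alpha=\mathcal B+L\delta_{\alpha e}$. They give $u_{\ell_\alpha}=L_\alpha/2-\beta$ for a slow flavour, and $u_{\ell_\alpha}=(L_\alpha+u_\phi-\beta)/3$ for a fast one. Electroweak sphaleron equilibrium and hypercharge neutrality then read

$$\begin{aligned}\text{I:}&\quad43\mathcal B+4u_\phi=28\beta-6L,&\quad41u_\phi-\mathcal B&=3L-4\beta,\\ \text{II:}&\quad41\mathcal B+8u_\phi=20\beta-6L,&\quad52u_\phi-2\mathcal B&=3L-8\beta.\end{aligned}$$

Substituting into $A=(\mathcal B+L)/2-\beta+u_\phi$ gives

$$A=CL-c\beta,\qquad(C,c)_{\rm I}=\Big(\frac{585}{1178},\frac{443}{589}\Big),\qquad(C,c)_{\rm II}=\Big(\frac{339}{716},\frac{157}{179}\Big).\tag{11}$$

The values of $C$ are the usual spectator coefficients of flavoured leptogenesis, while $c$ is the response to universal torsion.

*The final asymmetry:* Integrating (10) with (11), we find

$$L=\frac{3y^2}{\pi^3}\int_0^\infty\frac{dz}z\,\frac{B_0}H\Big[\delta+\frac c4z^3K_1\Big]e^{-w(z)},\qquad w(z)=\frac{6C}{\pi^2}\int_z^\infty\frac\Gamma H\,z'K_1(z')\,dz'.\tag{12}$$

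This replaces the estimate $\Delta L\sim B_0/T_d$. Both terms in the bracket vanish as $z^2$ at small $z$, so very early times, where the approximations are poorest, carry little weight.

When inverse decays are fast, $L$ follows $(c/C)\beta$. The value $\beta=10^{-10}$ of [2,3] then gives $|L|<1.9\times10^{-10}$, which is 250 times too small. The discrepancy comes mainly from the factor $6s/T^3$.

## 3 Bounds on the asymmetry for arbitrary expansion histories

*The free field is optimal:* Fix $y$, $M$, $T_k$ and the spectator regime. Then **every admissible history satisfies**

$$|L|\le|L_{\rm free}|,\tag{13}$$

**where $L_{\rm free}$ is the asymmetry produced by the solution (4).**

To prove this, compare histories at equal $z$ in (12). The ratio $|B_0|/H$ is at most $\xi H_X/(H_R^2+H_X^2)^{1/2}$, which increases with $H_X$. In (9) we have $dt=dz/(zH)$, so $\delta$ is non-negative and also increases with $H_X$. The same is true of $e^{-w}$. By (3), each factor is largest for $H_X=\bar H$. The free field attains all these maxima with $B_0$ of one sign, which proves (13). In particular, no sequence of phase transitions in the $X$ sector can improve on it.

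*A bound set by the Yukawa coupling:* Define $K=\Gamma/H_1$. Then **every admissible history satisfies**

$$|L|\le\frac{3\xi y^2}{\pi^3}\Big[\frac c2+\mathcal N(K)\Big],\qquad\mathcal N(K)=\frac43\ln\Big(1+\frac43K^{-1/4}\Big).\tag{14}$$

For the proof, drop $e^{-w}$ in (12). The term proportional to $c$ gives the first part of (14), because $|B_0|\le\xi H$ and $\int_0^\infty z^2K_1\,dz=2$.

For the term in $\delta$, fix a point $(P,z')$ in (9) and let $\theta(t)=\int_{t'}^t|B_0|\,dt''$. By (3), $\theta\le\xi\ln(a/a')$, and so

$$\dot\theta\le\xi\bar H'\,(a'/a)^3\le\xi\bar H'e^{-3\theta/\xi}.$$

Integration gives

$$\theta\le\frac\xi3\ln\big[1+3\bar H'(t-t')\big].\tag{15}$$

The factor $z/\epsilon$ grows with time. The exponential in (9) is therefore at most $e^{-\Gamma'(t-t')}$, with $\Gamma'=\Gamma z'/\epsilon'$. Integrating by parts and using the concavity of the logarithm,

$$\int_{t'}^\infty|B_0|\,e^{-\Gamma'(t-t')}dt=\Gamma'\int_{t'}^\infty\theta\,e^{-\Gamma'(t-t')}dt\le\frac\xi3\ln\Big(1+\frac{3\epsilon'}{Kz'^4}\Big).$$

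Next use $\ln(1+X)\le4\ln(1+X^{1/4})$, and average over $d\mu$ with Jensen's inequality. In polar coordinates in the $(P,z')$ plane,

$$\int d\mu\,\frac{\epsilon'^{1/4}}{z'}=\frac\pi8\int_0^\infty\epsilon^{9/4}e^{-\epsilon}\,d\epsilon=1.0011.$$

Since $1.0011\times3^{1/4}<4/3$, we arrive at

$$\int|B_0|\,\delta\,dt\le\xi\,\mathcal N(K),\tag{16}$$

which completes the proof of (14).

The leading coefficient cannot be improved. Take the free field with negligible radiation and let $K\to0$. Then $w\to0$ uniformly, and (8) gives $\delta\ge e^{-Kz^3/3}-\frac12z^2K_2(z)$. Integrating over $z>1$ yields

$$|L|\ge\frac{\xi y^2}{\pi^3}\Big[\ln\frac1K-O(1)\Big],$$

which matches (14). For very small $K$ the late decays release entropy, which I have neglected. This raises the allowed $H_1$ and dilutes $L$ by the same factor. The bound is concave in $H_1$, so nothing is gained.

With $T_k=1$ MeV and $c<0.9$, the bound has three consequences:

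(i) For $y=10^{-5}$ and $M=100$ TeV we have $K=9\times10^{-8}$ and $\mathcal N=5.8$. Hence $|L|<9.2\times10^{-11}$, **more than 500 times below (5), for any strength or time dependence of the torsion**. This conflicts with [6], which, besides omitting back-reaction, normalises the asymmetry to the neutrino abundance in its eq. (44). Rescuing the benchmark would take $\xi\sim10^3$, far from minimal coupling.

(ii) For every $M<M_P$, successful leptogenesis requires $y>10^{-4}$.

(iii) If the seesaw contribution $y^2v^2/M$, with $v=174$ GeV, is at most $0.05$ eV, then $M>2\times10^7$ GeV is required.

*Several neutrinos and arbitrary spectator rates:* Equation (11) treats each spectator reaction as either fast or absent. A reaction of intermediate speed can store charge from an earlier time, when $\beta$ was larger. I now bound this effect, allowing any number of neutrinos $N_j$ whose mass differences exceed their widths.

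Give the vectors $x$ the inner product $\langle x,x'\rangle=\sum_ig_ix_ix_i'$, where $g_i$ counts Weyl components and $g_\phi=4$. Off-diagonal flavour densities can be included by using the trace. With the running of couplings neglected, the transport equations [12] and the source (10) give

$$\dot x=-T\,\mathsf R\,(x-\beta q)+\sum_j\frac{3y_j^2}{\pi^3}\,v_j\Big[B_0\delta_j-\frac14Tz_j^3K_1(z_j)\,\langle v_j,x-\beta q\rangle\Big].\tag{17}$$

Here $\mathsf R$ is any constant, self-adjoint, non-negative rate matrix that conserves $B-L$ and hypercharge $Y$. The vector $v_j$ has entry $1/2$ on the doublet coupled to $N_j$ and $1/4$ on the Higgs doublet. Thus

$$\|v_j\|^2=\tfrac34,\qquad\langle v_j,q\rangle=1,\qquad\|q\|^2=45.$$

Since $\langle Y,x\rangle=0$, we can write $L=-\langle Q,x\rangle$ with $Q=B-L-\frac8{11}Y$. Its squared norm is $13-\frac{64}{11}=\frac{79}{11}$.

Split $x=x_0+x_1$, where $x_0$ solves (17) without the neutrino terms. Then $\langle Q,x_0\rangle=0$. In an eigenspace of $\mathsf R$ with eigenvalue $r$,

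$$x_{0,r}=q_r\int^tr\,e^{-r(\tau-\tau')}B_0(t')\,dt',\qquad\tau=\int T\,dt.$$

Condition (2) implies $-\dot H\le3H^2$, so $T/H$ grows no faster than $a^2$. With $\zeta=(a'/a)^2$ and $\Lambda=rT/2H$, this gives $r(\tau-\tau')\ge\Lambda(1-\zeta)$. Also $|B_0|\,dt'\le\xi\,d\zeta/2\zeta$. If the plasma has existed for at most $\mathcal E$ e-folds, it follows that

$$\|x_{0,r}\|\le\|q_r\|\,\frac{\xi H}T\int_{e^{-2\mathcal E}}^1\Lambda e^{-\Lambda(1-\zeta)}\,\frac{d\zeta}\zeta\le\|q_r\|\,\frac{\xi H}T\Big(1+\frac{2\mathcal E}e\Big).\tag{18}$$

The last step uses $1/\zeta=1+(1-\zeta)/\zeta$ and $Xe^{-X}\le1/e$. The eigenspaces are orthogonal, so the same inequality holds between $\|x_0\|$ and $\|q\|$.

The homogeneous part of the equation for $x_1$ has a non-negative damping matrix. Hence $\|x_1\|$ is at most the time integral of the norm of its source. That source is the neutrino term of (17) with $x$ replaced by $x_0$. Using (16), (18) and the Cauchy-Schwarz inequality, we obtain

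$$|L|\le\frac{3\xi}{\pi^3}\sqrt{\frac{237}{44}}\;\sum_jy_j^2\Big[\mathcal N(K_j)+\frac12+\frac{\sqrt{135}}4\Big(1+\frac{2\mathcal E}e\Big)\Big].\tag{19}$$

The constant here is not optimal, but it holds for all spectator rates and flavour structures. Even for a plasma formed at $10^{16}$ GeV, so that $\mathcal E=32$, the benchmark gives $|L|<2.7\times10^{-9}$. This is still more than 17 times too small.

## 4 Leptogenesis in a torsion-dominated Universe and the SME coefficient today

*The threshold mass:* For the free field, $H_R/\bar H=0.32\,zT_k/M$. Radiation is therefore negligible during leptogenesis at masses near the threshold. Equation (12) becomes

$$|L|=\beta_1\,\eta(K),\qquad\beta_1\equiv\frac{\xi H_1}M=6.64\times10^{-7}\Big(\frac M{10\ \mathrm{TeV}}\Big)^2\frac{\mathrm{MeV}}{T_k},\tag{20}$$

where

$$\eta=\frac{6K}{\pi^2}\int_0^\infty\Big(\frac{4\delta}z+c\,z^2K_1\Big)e^{-w}\,dz,\qquad w=\frac{6CK}{\pi^2}\,I(z),\tag{21}$$

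and $I(z)=z^4K_2+2z^3K_3$. We shall need the values $I(0)=16$, $I(3)=11.58$ and $I(10)=0.270$.

For a lower bound on $\eta$, use $\delta\ge0$ and $w\le w(0)$. At $K=\pi^2/96C$ this gives

$$\eta\ge\frac c{8eC}>0.069.\tag{22}$$

For an upper bound, split the integral at $z=3$. For $z>3$, the term in $c$ equals $(c/C)\int z^{-2}\,d(e^{-w})$, which is at most $c/9C$. For the term in $\delta$, equation (8) gives

$$K\,(f-e^{-\epsilon})\,\frac{dz}z=-\frac\epsilon{z^4}\,df.$$

The factor $\epsilon/z^4$ decreases with $z$, and $f\le e^{-P}$. This term is therefore at most

$$\frac{24}{81\pi^2}\int_0^\infty\frac{P^2}2\sqrt{P^2+9}\;e^{-P}dP\le\frac{24\sqrt{21}}{81\pi^2}<0.138.\tag{23}$$

For $z<3$, use $(6K/\pi^2)\,e^{-w}\le1/(eC\,I(3))$ and $\delta\le1-\frac12z^2K_2$. The two integrals needed are

$$\int_0^3\Big(1-\frac{z^2}2K_2\Big)\frac{dz}z=\ln\frac32+\gamma_E-\frac12+K_0(3)+\frac32K_1(3)<0.578,$$

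$$\int_0^3z^2K_1\,dz=2-9K_2(3)<1.447.$$

Adding the pieces, we find for every $K$ and in both regimes

$$\eta\le0.138+\frac c{9C}+\frac{2.312+1.447\,c}{11.57\,eC}<0.6.\tag{24}$$

Let $M_*$ be the smallest mass at which some coupling and some admissible history give the observed asymmetry. Combining (5), (13), (20), (22) and (24), we obtain

$$3.4\ \mathrm{TeV}<M_*\Big(\frac{\mathrm{MeV}}{T_k}\Big)^{1/2}<13\ \mathrm{TeV}.\tag{25}$$

Whenever (22) overshoots $L_{\rm obs}$, the observed value is reached by lowering the amplitude $H_1$ at fixed $y$ and $M$. Indeed, $L$ is continuous in $H_1$ and vanishes with it, and lowering $H_1$ only helps nucleosynthesis.

*Two examples:* Take $M=30$ TeV, $T_k=5$ MeV and $y^2=4.15\times10^{-6}$. Then $\beta_1=1.2\times10^{-6}$, $K=0.207$ and $|L|>8.2\times10^{-8}$, so the observed asymmetry is attained. Starting the plasma at a finite $z\le0.3$ changes this lower bound by less than 3%.

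To keep the light neutrinos light, replace $N$ by an inverse-seesaw pair [19], with couplings $y/\sqrt2$ and $iy/\sqrt2$ and masses $M\mp\Delta M/2$. The bound (22) is unchanged, since it uses only the total inverse-decay rate and $\delta\ge0$. For $\Delta M=0.5$ GeV, the pair contributes $y^2v^2\Delta M/2M^2=0.035$ eV to the light mass matrix. The splitting is about 200 widths and $20H_1$, so the two states act independently. Singlets too heavy to be produced can supply the remaining entries of the mass matrix.

The same $y$ and $\beta_1$ also work for a single neutrino with $M=3\times10^9$ GeV. In this case $y^2v^2/M=0.04$ eV, so no cancellation is needed. Torsion domination ends about five e-folds after $T=M$.

*Other initial abundances:* A thermal initial population is not essential. Take $K=3$ in regime I, and start at any $0.1\le z_i\le1$ with any $0\le f\le e^{-\epsilon}$. Then $\delta$ is a non-negative term minus the surviving part of the initial deficit.

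The term in $c$ over $3<z<10$ contributes to $\eta$ at least

$$\frac c{100C}\big(e^{-w(10)}-e^{-w(3)}\big)>0.0118.$$

For $z<3$, the deficit removes at most $(24K/\pi^2)\,e^{-w(3)}\ln30<7\times10^{-4}$. By $z=3$ it has been damped at least by the factor $e^{-60/(P+3)}$. The argument of (23) shows that it then removes at most

$$\frac{24}{81\pi^2}\int_0^\infty\frac{P^2}2\,(P+3)\,e^{-P-60/(P+3)}\,dP<2\times10^{-4},$$

where I used $P/2+60/(P+3)>9.45$.

Hence $\eta>0.01$, and $M>34\,(T_k/\mathrm{MeV})^{1/2}$ TeV suffices for all these initial states. The asymmetry is now fixed while $N$ is non-relativistic, where the kinetic approximation is best. The coupling is larger, $y\simeq0.02$, so its seesaw contribution must be cancelled by other singlets.

*Density fluctuations:* The analysis so far is homogeneous. Eröncel et al. [20] showed that a nearly scale-invariant curvature spectrum limits kination to about ten e-folds. The $3\times10^9$ GeV example respects this limit. The 30 TeV example lasts about sixteen e-folds and requires suppressed primordial power on the relevant small scales. If the limit applies, it gives $H_1\lesssim e^{10}H_R(M)$ for the free field, and (24) then requires $M\gtrsim10^6$ GeV.

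*The present value of the SME coefficient:* The free field decays as $a^{-3}$ without any phase transition. Entropy conservation gives

$$|b_0|=3.1\times10^{-54}\ \mathrm{GeV}\times\frac{\mathrm{MeV}}{T_k}.\tag{26}$$

For a successful torsion-dominated solution, (24) requires $\beta_1>8\times10^{-8}$, and hence

$$|b_0|>3.7\times10^{-55}\ \mathrm{GeV}\times\Big(\frac{10\ \mathrm{TeV}}M\Big)^2.$$

For any history with $\rho_b$ below the total density, $|b_0|\le\xi H_0\simeq2\times10^{-42}$ GeV today. Our motion through the cosmic frame then induces spatial components below $3\times10^{-45}$ GeV. This is twelve orders of magnitude under the laboratory limit of $10^{-32}$ GeV quoted in [5]. A signal in the spectroscopic searches reviewed in [3] could therefore not come from homogeneous, minimally coupled KR torsion.

## 5 Conclusions

Torsion couples with gravitational strength, so a stronger background also makes the Universe expand faster. The field $b$ can move by at most $\xi$ per e-fold, and each neutrino converts that motion into lepton number with the fixed coefficient $y^2/4\pi$. This leads to the optimality of the free field, eq. (13), and to the Yukawa bound (14), with its extension (19) to arbitrary spectator rates.

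The published benchmarks do not give the observed asymmetry. A torsion-dominated Universe with a larger Yukawa coupling does, above the threshold (25), and it leaves the relic coefficient (26).

These results hold within tree-level decay and inverse-decay kinetics. I have not included thermal corrections, scatterings of the heavy neutrino, or Chern-Simons couplings that would give $b$ a potential. The optimality statement and the threshold also assume a fixed spectator regime. The origin of the initial KR energy, and the small-scale spectrum needed by the lightest solutions, are left to a model of inflation.

## References

1. D. Colladay and V. A. Kostelecký, Phys. Rev. D **58**, 116002 (1998).
2. J. Ellis, N. E. Mavromatos and S. Sarkar, Phys. Lett. B **725**, 407 (2013), arXiv:1304.5433.
3. N. E. Mavromatos, "Theory Overview of Testing Fundamental Symmetries", arXiv:1312.4304.
4. M. de Cesare, N. E. Mavromatos and S. Sarkar, Eur. Phys. J. C **75**, 514 (2015), arXiv:1412.7077.
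5. T. Bossingham, N. E. Mavromatos and S. Sarkar, Eur. Phys. J. C **78**, 113 (2018), arXiv:1712.03312.
6. T. Bossingham, N. E. Mavromatos and S. Sarkar, Eur. Phys. J. C **79**, 50 (2019), arXiv:1810.13384.
7. S. Basilakos, N. E. Mavromatos and J. Solà Peracaula, Phys. Rev. D **101**, 045001 (2020), arXiv:1907.04890.
8. S. Dutta and R. J. Scherrer, "Big Bang nucleosynthesis with a stiff fluid", arXiv:1006.4166.
9. R. T. Co et al., "Gravitational Wave and CMB Probes of Axion Kination", arXiv:2108.09299.
10. D. H. Lyth, Phys. Rev. Lett. **78**, 1861 (1997).
11. A. G. Cohen and D. B. Kaplan, Phys. Lett. B **199**, 251 (1987).
12. V. Domcke, Y. Ema, K. Mukaida and M. Yamada, "Spontaneous Baryogenesis from Axions with Generic Couplings", arXiv:2006.03148.
13. K. Kuckenberg, M. A. Mojahed, K. Schmitz and H. Watanabe, "Axion-driven spontaneous leptogenesis, precisely", arXiv:2608.05279.
14. E. J. Chun and T. H. Jung, "Leptogenesis driven by majoron", arXiv:2311.09005.
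15. E. J. Chun, H. M. Lee and J.-H. Song, "Spontaneous Leptogenesis in Type I Seesaw", preprint (2025).
16. E. J. Chun and S. Scopel, "Quintessential Kination and Leptogenesis", arXiv:0707.1544.
17. W. Buchmüller, P. Di Bari and M. Plümacher, Annals Phys. **315**, 305 (2005).
18. J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).
19. R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D **34**, 1642 (1986).
20. C. Eröncel, Y. Gouttenoire, R. Sato, G. Servant and P. Simakachorn, "A universal bound on the duration of a kination era", arXiv:2501.17226.
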